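\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\snk}{\operatorname{sn}_\kappa}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Sharp stability of Lipschitz-volume rigidity]{Sharp Stability of Lipschitz-Volume Rigidity under a Lower Ricci Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:Z\to X$ be a $1$-Lipschitz surjection between compact $\RCD(K,n)$ spaces with Hausdorff $n$-measure, and suppose that $\vol X=(1-\epsilon)\vol Z$. We prove that, up to an error $C\diam(Z)\,\epsilon^{1/n}$, the space $X$ is glued from $Z$ and the gluing takes place along the boundary. If $\partial Z=\varnothing$, then $f$ changes no distance by more than this error. No lower volume bound is assumed, one can take $C=100$ when $K\ge0$, and the exponent is optimal even for smooth manifolds. We also show that an $\RCD$ space of relatively maximum volume is a closed cone whose outer boundary is identified by an isometric involution. This extends theorems of Grove-Petersen and Li-Rong to Ricci curvature.
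\end{abstract}

\maketitle

\section*{Introduction}

A $1$-Lipschitz surjection $f:Z\to X$ cannot increase the Hausdorff measure $\vol=\cH^n$. Li and Rong conjectured that if $Z$ and $X$ are compact Alexandrov $n$-spaces of equal volume, then $f$ preserves lengths and $X$ is glued from $Z$ along $\partial Z$ (\cite{LR}, Conjecture 0.1). They proved this when $f^{-1}$ respects strained points (their Theorem A). They also proved it for the gradient-exponential map on a closed cone, where the gluing is by an isometric involution (their Theorem B).

The conjecture was settled by N.~Li \cite{Li1}. Under a lower Ricci bound, rigidity was proved by Li-Wang \cite{LW} for non-collapsed limits of manifolds, and by Connell et al.\ \cite{C+} for non-collapsed $\RCD$ spaces without boundary. Recently Z.~Li, Pasqualetto and Qian \cite{LPQ} allowed boundary. They showed that $f$ preserves lengths, is an intrinsic isometry on the interior, and is an isometry when $f(\partial Z)\subseteq\partial X$. Both \cite{LW} and \cite{LPQ} deduce an almost rigidity theorem by compactness; see also \cite{BBCG} and \cite{Gr} for the stability problem. Those two theorems require a lower volume bound and give no rate.

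The purpose of this paper is to find the optimal rate and to remove the volume bound. Throughout, $n\ge2$, and $\RCD^n(\kappa)$ denotes the class of compact metric spaces $X$ for which $(X,d,\cH^n)$ is an $\RCD((n-1)\kappa,n)$ space with full support. It contains the closed Riemannian $n$-manifolds with $\mathrm{Ric}\ge(n-1)\kappa$ and the compact Alexandrov $n$-spaces with $\mathrm{curv}\ge\kappa$ (\cite{Pet}, \cite{ZZ}). As in \cite{DG2}, the boundary $\partial X$ is the closure of the set of points having a half-space as a tangent cone.

We attach two pseudometrics on $Z$ to a $1$-Lipschitz map $f:Z\to X$. The first describes the space $Z/f$ obtained by gluing points with the same image (\cite{BBI}, \S3.1):
$$d_f(z,z')=\inf\Big\{\sum_{i=1}^m|a_ib_i|:\ f(a_1)=f(z),\ f(b_i)=f(a_{i+1}),\ f(b_m)=f(z')\Big\}.$$
The second allows shortcuts only through the set $W=\partial Z\setminus f^{-1}(\partial X)$:
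$$d_W(z,z')=\min\{|zz'|,\ |zW|+|z'W|\},\qquad |z\varnothing|=\infty .$$
Put $\rho=\max\{d_f,d_W\}$, so that $|f(z)f(z')|\le\rho(z,z')\le|zz'|$. The identity $\rho(z,z')=|f(z)f(z')|$ implies that $X=Z/f$ and that only boundary points are glued. Our main result estimates the failure of this identity. Let
$$\sigma=\sigma(\kappa,D)=\frac{\sinh(\sqrt{-\kappa}\,D)}{\sqrt{-\kappa}\,D}\ \text{ if }\kappa<0,\qquad \sigma=1\ \text{ if }\kappa\ge0 .$$

\begin{thmA}[Sharp stability]
Let $Z,X\in\RCD^n(\kappa)$ with $\diam Z\le D$, let $f:Z\to X$ be a $1$-Lipschitz surjection, and write $\vol X=(1-\epsilon)\vol Z$. Then for all $z,z'\in Z$,
\begin{equation}\label{e.main}
0\le\rho(z,z')-|f(z)f(z')|\le100\,\sigma^2D\,\epsilon^{1/n}.
\end{equation}
Moreover, the mean value of this difference over $Z\times Z$ is at most $(8^{n+1}\sigma^{n-1}+4)D\epsilon$.
\end{thmA}

Both powers of $\epsilon$ are optimal. For $\kappa=0$ the best constant in \eqref{e.main} lies between $\frac14$ and $100$ in every dimension (Example \ref{eg.sharp}). When $W$ is empty, $\rho$ is the metric of $Z$, and surjectivity need not be assumed.

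\begin{cor}\label{cor.closed}
Let $Z,X\in\RCD^n(\kappa)$ with $\diam Z\le D$. Let $f:Z\to X$ be $1$-Lipschitz with $f(\partial Z)\subseteq\partial X$ (for instance, $\partial Z=\varnothing$). If $\vol f(Z)=(1-\epsilon)\vol Z$ with $\epsilon<\frac12$, then $f$ is onto and
$$|zz'|-|f(z)f(z')|\le100\,\sigma^2D\,\epsilon^{1/n}\qquad\text{for all }z,z'\in Z.$$
In particular, $d_{GH}(Z,X)\le50\,\sigma^2D\,\epsilon^{1/n}$.
\end{cor}

To our knowledge this estimate is new even for closed manifolds of non-negative sectional curvature. The case $\epsilon=0$ of Theorem A reads as follows.

\begin{cor}\label{cor.glue}
If $Z,X\in\RCD^n(\kappa)$ have equal volume and $f:Z\to X$ is a $1$-Lipschitz surjection, then $f$ induces an isometry $Z/f\to X$, and every fiber with more than one point lies in $\partial Z$.
\end{cor}

This determines the metric of $X$ across the glued set. Together with the length preservation in \cite{LPQ}, it gives every assertion of the Li-Rong conjecture for $\RCD$ spaces.

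\begin{remark}
The almost rigidity theorems of \cite{LW} and \cite{LPQ} also apply to maps that are $1$-Lipschitz up to a small additive error. We do not treat such maps, and for them a lower volume bound is necessary. Indeed, consider the linear map from the flat $2\times w$ torus to the flat $1\times2w$ torus. It preserves area and increases distances by at most $w$, but the two tori have different limits as $w\to0$.
\end{remark}

Our second result concerns the classification problem of \cite{LR}. Let $v_\kappa(r)$ be the volume of an $r$-ball in the space form $S^n_\kappa$, and let $\theta(p)=\lim_{r\to0}\vol B_r(p)/v_\kappa(r)$. If $X=\bar B_R(p)$, then $\vol X\le\theta(p)v_\kappa(R)$. In an Alexandrov space the right side is the relatively maximum volume of \cite{LR}. For $\Sigma\in\RCD^{n-1}(1)$, let $\bar C^R_\kappa(\Sigma)$ be the warped product $[0,R]\times_{\snk}\Sigma$ with its length metric. Here $\snk$ solves $u''+\kappa u=0$, $u(0)=0$, $u'(0)=1$, and $\RCD^1(1)$ means the circles and segments of diameter at most $\pi$.

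\begin{thmB}[Relatively maximum volume]
Let $R>0$, with $R<\frac\pi{\sqrt\kappa}$ if $\kappa>0$. Suppose that $X=\bar B_R(p)\in\RCD^n(\kappa)$ and $\vol X=\theta(p)v_\kappa(R)$. Then $R\le\frac\pi{2\sqrt\kappa}$ if $\kappa>0$, and $X$ is isometric to
$$\bar C^R_\kappa(\Sigma)\big/\,(R,\xi)\sim(R,\phi(\xi))$$
for some $\Sigma\in\RCD^{n-1}(1)$ and some isometry $\phi$ of $\Sigma$ with $\phi^2=\mathrm{id}$. Conversely, for all such $R$, $\Sigma$ and $\phi$, this space belongs to $\RCD^n(\kappa)$ and satisfies the hypothesis at its vertex.
\end{thmB}

In the omitted case $R=\frac\pi{\sqrt\kappa}$, the space is a suspension by the maximal diameter theorem \cite{Ke1}. In Theorem B the structure of the \emph{open} ball is due to De Philippis and Gigli \cite{DG1}. What we add is the restriction on $R$ and the description of the gluing. As a consequence, we obtain a Ricci version of the metric part of the Grove-Petersen theorem \cite{GP}.

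\begin{cor}\label{cor.GP}
Let $R>0$, with $R<\frac\pi{\sqrt\kappa}$ if $\kappa>0$. Let $M_i=\bar B_R(p_i)$ be closed Riemannian $n$-manifolds with $\mathrm{Ric}\ge(n-1)\kappa$ and $\vol M_i\to v_\kappa(R)$. Then $R\le\frac\pi{2\sqrt\kappa}$ if $\kappa>0$, and a subsequence converges to the closed $R$-ball of $S^n_\kappa$ with its boundary sphere identified by an orthogonal involution.
\end{cor}

Let us describe the proof of Theorem A. We choose a random geodesic $\gamma$ of $X$ between two balls of radius $r$, and measure its \emph{whole} preimage. The main technical lemma (Lemma \ref{l.excess}) shows that, for $D=1$, the expected excess of $\cH^1(f^{-1}(\gamma))$ over the length of $\gamma$ is $O(\epsilon r^{1-n})$. Only ratios of volumes enter, so collapsing does no harm. Since $f$ may fold or crush parts of $Z$, the preimage need not be a curve. A mod $2$ degree argument shows that it still joins the fibers over the two endpoints, unless it runs into $W$. The total error is $O(r+\epsilon r^{1-n})$, and we take $r\approx\epsilon^{1/n}$.

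Several ingredients have precedents. Averaging over geodesics is the method of the Cheeger-Colding segment inequality \cite{CC1}. Allen-Perales-Sormani \cite{APS} bound the excess length of a family of geodesics by the excess volume, for two metrics on one manifold. Estimates for preimages of curves appear, in dimension two, in the work of Meier-Ntalampekos \cite{MeN}. For Theorem B we follow the plan of \cite{LR}: non-branching yields an involution, which is then shown to be continuous and length preserving. Their triangle comparisons are not available, and we obtain continuity from the splitting theorem.

Section 1 estimates the preimages of geodesics. Section 2 contains the proofs of Theorem A and Corollary \ref{cor.closed}. Section 3 contains those of Theorem B and Corollary \ref{cor.GP}.

\section{Preimages of geodesics}

Geodesics are minimal and have constant speed. We identify a geodesic $\gamma$ with its image and write $\ell(\gamma)$ for its length. The volume of the unit ball of $\R^n$ is $\omega_n$. A point is \emph{regular} if its tangent cones are $\R^n$, or equivalently if $\theta=1$ there. We first record the facts that we use about $\RCD$ spaces.

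\begin{lem}\label{l.known}
Let $X\in\RCD^n(\kappa)$ with $\diam X\le D$.
\begin{enumerate}
\item \textup{(\cite{St}, \cite{DG2})} The ratio $\vol B_r(x)/v_\kappa(r)$ is non-increasing in $r$ and is at most $1$. Metric spheres have volume zero.
\item \textup{(\cite{DG2})} Almost every point is regular, and no point of $\partial X$ is regular. The set $S_X$ of non-regular points outside $\partial X$ has Hausdorff dimension at most $n-2$.
\item \textup{(\cite{MN}, \cite{DG2})} For each $\lambda>1$, almost all of $X$ is covered by countably many Borel sets which are $\lambda$-bi-Lipschitz to subsets of $\R^n$.
\item \textup{(Reifenberg theorem; \cite{CC2}, \cite{KM})} Let $x$ be regular and $\eta>0$. For all small $r$ there is a homeomorphism $\Phi$ from $B_r(x)$ onto an open subset of $\R^n$ containing $\bar B_{r/2}(0)$, with $\Phi(x)=0$ and $\big||\Phi(a)-\Phi(b)|-|ab|\big|\le\eta r$.
\item \textup{(Measure contraction; \cite{Ra}, \cite{GRS})} For every $x$ and almost every $y$ there is a unique geodesic $\gamma_{xy}:[0,1]\to X$ from $x$ to $y$. For $0<t\le1$ and Borel $E\subseteq X$,
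$$\vol\{y:\gamma_{xy}(t)\in E\}\le t^{-n}\sigma^{n-1}\vol E.$$
\item \textup{(\cite{De})} Geodesics do not branch. For almost every pair $(x,y)$, all points of $\gamma_{xy}$ are regular.
\end{enumerate}
\end{lem}

In this section and the next we rescale so that $Z$ and $X$ have diameter at most $D=1$. We also assume $\kappa\le0$, as we may. Given Borel sets $A,A'\subseteq X$ of positive volume, let $\mathbb E$ denote the mean value of a function of $\gamma=\gamma_{xy}$ over $(x,y)\in A\times A'$.

The following is a segment inequality in which the radius of the two sets replaces their distance. Its last assertion is well known (cf.\ \cite{CC2}, \cite{Li2}).

\begin{lem}\label{l.segment}
Suppose that each of $A$ and $A'$ lies in a closed ball of radius $r$. Then for every Borel function $h\ge0$ on $X$,
$$\mathbb E\int_\gamma h\,d\cH^1\le\Lambda\int_Xh\,d\vol,\qquad\text{where }\Lambda=2^{n+1}\sigma^{n-1}r\Big(\frac1{\vol A}+\frac1{\vol A'}\Big).$$
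If $\cH^{n-1}(S)=0$, then almost every $\gamma$ misses $S$.
\end{lem}

\begin{proof}
It is enough to take $h=1_E$. Fix $x\in A$ and let $b=\sup_{y\in A'}|xy|>0$. For $y\in A'$, the point $\gamma_{xy}(t)$ lies in $T_t=\{w:0\le tb-|xw|\le2r\}$. For a given $w$, the set of $t$ with $w\in T_t$ has length at most $2r/b$. By Lemma \ref{l.known}(5),
\begin{align*}
\int_{A'}\int_{1/2}^1|xy|\,1_E(\gamma_{xy}(t))\,dt\,dy
&\le2^n\sigma^{n-1}b\int_{1/2}^1\vol(E\cap T_t)\,dt\\
&\le2^{n+1}\sigma^{n-1}r\vol E.
\end{align*}
Divide by $\vol A'$ and average over $x$. Exchanging $A$ and $A'$ treats $t\le\frac12$, and the inequality follows.

Given $s>0$, cover $S$ by balls $B_{s_i}(w_i)$ with $s_i<s$ and $\sum s_i^{n-1}<s$. A geodesic of length at least $s$ which meets $B_{s_i}(w_i)$ spends length at least $s_i$ in $B_{2s_i}(w_i)$. So the geodesics of length at least $s$ which meet $S$ have probability at most $\Lambda\sum v_\kappa(2s_i)/s_i$. This tends to $0$ with $s$.
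\end{proof}

For a $1$-Lipschitz automorphism of $\R^n$, the smallest singular value is at least the Jacobian. The next lemma transfers this observation to $f$.

\begin{lem}\label{l.pieces}
Let $f:Z\to X$ be $1$-Lipschitz and let $\eta>0$. There are countably many disjoint compact sets $E_k\subseteq Z$ and numbers $L_k\ge1$ such that $N=Z\setminus\bigcup E_k$ satisfies $\vol f(N)=0$, and
$$|ab|\le L_k|f(a)f(b)|\ \text{ for }a,b\in E_k,\qquad L_k\vol f(E_k)\le(1+\eta)\vol E_k.$$
\end{lem}

\begin{proof}
Choose $\lambda>1$ with $\lambda^{6n}\le1+\eta$. We may discard any Borel subset of $Z$ whose image is null. By Lemma \ref{l.known}(3), applied to both spaces, we are left with countably many disjoint Borel sets on which $f$ is represented in $\lambda$-bi-Lipschitz charts by a $\lambda^2$-Lipschitz map. Extend this map by Kirszbraun's theorem to a $\lambda^2$-Lipschitz map $g:\R^n\to\R^n$.

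The set where $Dg$ is undefined or singular has null image, by Rademacher's theorem and the area formula, and we discard it. By \cite{Fe}, Lemma 3.2.2, the rest splits into countably many Borel sets, each having a linear automorphism $T$ with
$$\lambda^{-1}|T(u-v)|\le|g(u)-g(v)|\le\lambda|T(u-v)|,\qquad\|T\|\le\lambda\|Dg(u)\|\le\lambda^3$$
for all $u,v$ in the set. On the corresponding subset of $Z$, the first required inequality holds with $L=\lambda^3\|T^{-1}\|\ge1$. Each compact subset $E$ of it satisfies
$$L\vol f(E)\le\lambda^{3+3n}\|T^{-1}\|\,|\det T|\vol E\le\lambda^{3+3n}\|T\|^{n-1}\vol E\le\lambda^{6n}\vol E.$$
Finally, exhaust each piece, up to a null set, by disjoint compact sets.
\end{proof}

\begin{lem}[Excess length]\label{l.excess}
Let $f:Z\to X$ be a $1$-Lipschitz surjection and let $\Delta=\vol Z-\vol X$. With $A$, $A'$ and $\Lambda$ as in Lemma \ref{l.segment},
$$\mathbb E\big[\cH^1(f^{-1}(\gamma))-\ell(\gamma)\big]\le4^n\Lambda\Delta .$$
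\end{lem}

\begin{proof}
The integrand is Borel. Indeed, the approximations to $\cH^1(f^{-1}(\gamma))$ by open covers of mesh less than $1/j$ are upper semicontinuous in $\gamma$, because $Z$ is compact.

Take $E_k$, $L_k$ and $N$ from Lemma \ref{l.pieces}. Since $f(Z\setminus N)$ has full measure in $X$, we have $\vol N\le\Delta$. We estimate the parts of $f^{-1}(\gamma)$ outside and inside $N$ separately.

Let $h=\sum_kL_k1_{f(E_k)}$. Then
$$\cH^1(f^{-1}(\gamma)\setminus N)\le\sum_kL_k\cH^1(\gamma\cap f(E_k))\le\ell(\gamma)+\int_\gamma(h-1)_+ .$$
Since $h\ge1$ almost everywhere,
$$\int_X(h-1)_+=\int_Xh-\vol X\le(1+\eta)(\vol Z-\vol N)-\vol X.$$
Lemma \ref{l.segment} therefore gives
\begin{equation}\label{e.out}
\mathbb E\big[\cH^1(f^{-1}(\gamma)\setminus N)-\ell(\gamma)\big]\le\Lambda(\Delta-\vol N+\eta\vol Z).
\end{equation}
Here and in \eqref{e.in} the mean may be read as an upper integral.

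For each $j$, cover $N$ by non-empty sets $N_i$ with $\diam N_i\le d_i$, where $0<d_i<1/j$ and $\sum\omega_n(d_i/2)^n\le\vol N+1/j$. Pick $x_i\in f(N_i)$ and put $h_j=\sum_i1_{\bar B_{2d_i}(x_i)}$. By Lemma \ref{l.known}(1),
$$\limsup_{j\to\infty}\int_Xh_j\le4^n\vol N.$$
Suppose that $\ell(\gamma)\ge1/j$. If $N_i$ meets $f^{-1}(\gamma)$, then $\gamma$ meets $\bar B_{d_i}(x_i)$, so it spends length at least $d_i$ in $\bar B_{2d_i}(x_i)$. Thus the sum of these $d_i$ is at most $\int_\gamma h_j$. It follows that $\cH^1(f^{-1}(\gamma)\cap N)\le\liminf_j\int_\gamma h_j$ for every non-constant $\gamma$. By Fatou's lemma and Lemma \ref{l.segment},
\begin{equation}\label{e.in}
\mathbb E\,\cH^1(f^{-1}(\gamma)\cap N)\le4^n\Lambda\vol N.
\end{equation}
Add \eqref{e.out} and \eqref{e.in}, use $\vol N\le\Delta$, and let $\eta\to0$.
\end{proof}

\section{Almost preserved volume}

To deduce Theorem A from Lemma \ref{l.excess}, we need two more facts.

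\noindent (i) Most points of $f(Z)$ have a single preimage, at which the local degree is odd (Lemma \ref{l.good}).

\noindent (ii) For almost every geodesic $\gamma$ between two such points, $\cH^1(f^{-1}(\gamma))$ bounds the $\rho$-distance of their preimages (Lemma \ref{l.rho}).

We use the mod $2$ degree of maps between topological $n$-manifolds (\cite{Do}, VIII.4, with $\mathbb Z_2$ coefficients), which requires no orientation. If $\Omega$ is open with compact closure, then $\deg_2(f,\Omega,x)$ is defined and locally constant for $x\notin f(\partial\Omega)$, and it vanishes for $x\notin f(\bar\Omega)$. It does not change when $\Omega$ is shrunk to a neighborhood of $\Omega\cap f^{-1}(x)$. By Lemma \ref{l.known}(4), regular points are manifold points.

In the next two lemmas, $f:Z\to X$ is $1$-Lipschitz but need not be onto, and $\Delta=\vol Z-\vol f(Z)$.

\begin{lem}\label{l.good}
There is a Borel set $G\subseteq f(Z)$ with $\vol(f(Z)\setminus G)\le\Delta$ such that each $x\in G$ has exactly one preimage $z$, both $x$ and $z$ are regular, and $\deg_2(f,\Omega,x)=1$ for small open neighborhoods $\Omega$ of $z$.
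\end{lem}

\begin{proof}
Apply Lemma \ref{l.pieces} with $\eta=1$. The function $m=\sum1_{f(E_k)}$ is at least $1$ almost everywhere on $f(Z)$, and $\int m\le\vol Z$. Hence $\vol\{m\ge2\}\le\Delta$. Since $Z$ is doubling, almost every point of $E_k$ is a density point of $E_k$. We can therefore remove a Borel null set from $\{m=1\}$ to obtain a set $G$ with the following property: each $x\in G$ is regular and has a single preimage $z$, which is regular and is a density point of the set $E_k$ containing it.

It remains to compute the degree. Put $\eta'=1/(13L_k)$. For small $r$, density and doubling imply that every point of $B_r(z)$ is within $\eta'r$ of $E_k$. Thus
$$|f(a)f(b)|\ge|ab|/L_k-4\eta'r\qquad\text{for }a,b\in B_r(z).$$
Take charts $\Phi$ on $B_r(z)$ and $\Psi$ on $B_r(x)$ from Lemma \ref{l.known}(4), with error $\eta'r$. The map $g=\Psi\circ f\circ\Phi^{-1}:\bar B_{r/2}(0)\to\R^n$ satisfies $g(0)=0$ and
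$$|g(u)-g(v)|\ge|u-v|/L_k-6\eta'r>0\qquad\text{whenever }|u-v|\ge r/2.$$
On the sphere $|u|=r/2$, the maps $g(u)-g(-tu)$, $0\le t\le1$, therefore form a homotopy in $\R^n\setminus\{0\}$ from $g$ to an odd map. By Borsuk's theorem the degree is odd.
\end{proof}

Call a geodesic of $X$ \emph{generic} if it consists of regular points and misses $f(S_Z)$. Since $\cH^{n-1}(f(S_Z))=0$, Lemmas \ref{l.known}(6) and \ref{l.segment} show that $\gamma_{xy}$ is generic for almost every $(x,y)\in X\times X$.

\begin{lem}\label{l.component}
Let $\gamma$ be a generic geodesic from $x=f(z)\in G$ to a point $y\in X$. Then the connected component of $z$ in $f^{-1}(\gamma)$ meets $W\cup f^{-1}(y)$.
\end{lem}

\begin{proof}
Let $\Gamma=f^{-1}(\gamma)$. Since $\gamma$ misses $\partial X$, we have $\Gamma\cap W=\Gamma\cap\partial Z$. Suppose that the component of $z$ misses the closed set $\partial Z\cup f^{-1}(y)$. In a compact metric space, a component is the intersection of its open and closed neighborhoods. So there is a set $P\ni z$, open and closed in $\Gamma$, which misses $\partial Z\cup f^{-1}(y)$.

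The set $P$ also misses $S_Z$. Thus both $P$ and $\gamma$ consist of regular points. Let $\Omega$ be an open neighborhood of $P$ in $Z$, so small that $\bar\Omega\cap\Gamma=P$ and that $\bar\Omega$ and $f(\bar\Omega)$ consist of manifold points. Then $\gamma$ misses $f(\partial\Omega)$, and $\deg_2(f,\Omega,\cdot)$ is constant along $\gamma$. It equals $1$ at $x$ by Lemma \ref{l.good}. It equals $0$ at $y$ because $y\notin f(\bar\Omega)$. This is a contradiction.
\end{proof}

\begin{lem}\label{l.rho}
Suppose that $f$ is onto. If $\gamma$ is a generic geodesic from $f(z)\in G$ to $f(z')\in G$, then $\rho(z,z')\le\cH^1(f^{-1}(\gamma))$.
\end{lem}

\begin{proof}
Let $Q$ and $Q'$ be the components of $z$ and $z'$ in $\Gamma=f^{-1}(\gamma)$. Recall that the $\cH^1$-measure of a connected set is at least its diameter. If $Q=Q'$, then $\cH^1(\Gamma)\ge|zz'|$. Otherwise $Q$ and $Q'$ are disjoint compact sets, and both meet $W$ by Lemma \ref{l.component}. Then $\cH^1(\Gamma)\ge|zW|+|z'W|$. In either case $d_W(z,z')\le\cH^1(\Gamma)$.

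Given $\eta>0$, write $\Gamma$ as a finite union of compact sets $K_i$ with $\sum\diam K_i\le\cH^1(\Gamma)+\eta$. The closed sets $f(K_i)$ cover the connected set $\gamma$. So some of them form a chain without repetitions, in which consecutive sets intersect, the first contains $f(z)$, and the last contains $f(z')$. Lifting the endpoints and the intersection points to the corresponding sets $K_i$ gives $d_f(z,z')\le\sum\diam K_i$. Let $\eta\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem A}]
Let $V=\vol Z$, so that $\Delta=\epsilon V$, and put $r_0=8\sigma^2(2\epsilon)^{1/n}$. Since $64\sqrt2<100$, it suffices for \eqref{e.main} to prove that
$$\rho(z,z')\le|f(z)f(z')|+8r_0 .$$
This is clear if $r_0\ge1$. Otherwise fix $r\in(r_0,1]$, so that
\begin{equation}\label{e.r}
2^{3n+1}\sigma^{2n}\epsilon<r^n.
\end{equation}
Let $A=G\cap f(\bar B_r(z))$ and $A'=G\cap f(\bar B_r(z'))$. By Lemma \ref{l.known}(1),
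$$\vol\bar B_r(z)\ge\frac{v_\kappa(r)}{v_\kappa(1)}V\ge\sigma^{1-n}r^nV.$$
Also, $\vol f(\bar B_r(z))\ge\vol X-\vol(Z\setminus\bar B_r(z))=\vol\bar B_r(z)-\Delta$. Together with Lemma \ref{l.good} and \eqref{e.r}, this gives
$$\vol A\ge\sigma^{1-n}r^nV-2\epsilon V\ge\tfrac12\sigma^{1-n}r^nV.$$
The same holds for $A'$. Hence $\Lambda\le2^{n+3}\sigma^{2n-2}r^{1-n}/V$, and by \eqref{e.r},
$$4^n\Lambda\Delta\le2^{3n+3}\sigma^{2n-2}r^{1-n}\epsilon\le4r.$$
By Lemma \ref{l.excess}, there is a generic geodesic $\gamma$ from $A$ to $A'$ with $\cH^1(f^{-1}(\gamma))\le\ell(\gamma)+4r$. Its endpoints are $f(a)$ and $f(a')$, where $|za|\le r$ and $|z'a'|\le r$. The function $\rho$ is $1$-Lipschitz in each variable, so Lemma \ref{l.rho} yields
$$\rho(z,z')\le\rho(a,a')+2r\le\ell(\gamma)+6r\le|f(z)f(z')|+8r.$$
Letting $r\to r_0$ proves \eqref{e.main}.

For the mean value, put $e(z,z')=\rho(z,z')-|f(z)f(z')|\in[0,1]$. We may assume $\epsilon\le\frac14$, so that $\vol G\ge(1-2\epsilon)V\ge V/2$. The map $f^{-1}:G\to Z$ is continuous because $Z$ is compact. Let $\mu$ be the image of $\vol|_G$ under this map. Lemmas \ref{l.excess} and \ref{l.rho}, with $A=A'=G$ and $r=1$, give
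$$\iint e\,d\mu\,d\mu\le8^{n+1}\sigma^{n-1}\epsilon V^2.$$
Since $f$ is $1$-Lipschitz, $\mu\le\vol$ on $Z$. The measure $\vol\otimes\vol-\mu\otimes\mu$ is thus non-negative, and its mass is at most $4\epsilon V^2$. The bound on the mean value follows.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor.closed}}]
Here $W=\varnothing$ and $\vol G\ge(1-2\epsilon)\vol Z>0$. If the open set $X\setminus f(Z)$ were non-empty, some generic geodesic would join $G$ to it, contradicting Lemma \ref{l.component}. Hence $f$ is onto, and Theorem A applies with $\rho(z,z')=|zz'|$.
\end{proof}

\begin{example}[Sharpness]\label{eg.sharp}
Let $Z=[0,2]\times_aS^{n-1}_1$, where $a(t)=\frac12\min\{t,2-t\}$. This is the boundary of a convex double cone in $\R^{n+1}$. It has diameter $D=2$ and volume $2^{2-n}\omega_n$. For $0<r<\frac12$, cut off the tip $\{t\le2r\}$ by a hyperplane, and let $X$ be the boundary of the remaining body. Both spaces have $\mathrm{curv}\ge0$ and no boundary.

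The nearest point projection $f:Z\to X$ is a $1$-Lipschitz homeomorphism. It maps the tip, of volume $2\omega_nr^n$, onto a flat disk of radius $r$. Thus $\epsilon=(2r)^n/4$. The distance between the poles, and also the diameter, drops by
$$r=\tfrac12(4\epsilon)^{1/n}\ge\tfrac14D\epsilon^{1/n}.$$
In particular $d_{GH}(Z,X)\ge r/2$. Approximating the larger body from outside and the smaller one from inside by smooth convex bodies shows that the exponent is also optimal for smooth manifolds with $\sec\ge0$.

A homothety of round spheres shows that the linear bound on the mean is of optimal order. Folding a round sphere onto one of its hemispheres shows that the condition $\epsilon<\frac12$ in Corollary \ref{cor.closed} cannot be weakened.
\end{example}

\section{Relatively maximum volume under a lower Ricci bound}

The classification has three steps. We restrict $R$ (Lemma \ref{l.radius}), show that the gluing is given by an involution (Lemma \ref{l.two}), and prove that the involution is continuous (Lemma \ref{l.cont}). We need the following further results.

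\begin{lem}\label{l.known2}\quad
\begin{enumerate}
\item \textup{(\cite{DG1})} Let $p\in X\in\RCD^n(\kappa)$, and suppose that $\vol B_r(p)/v_\kappa(r)$ is constant for $0<r\le R$. Then there are $\Sigma\in\RCD^{n-1}(1)$ and a locally distance preserving homeomorphism $[0,R)\times_{\snk}\Sigma\to B_R(p)$ taking the vertex to $p$.
\item \textup{(\cite{Ke2}, Theorem 1.1)} Let $\Sigma\in\RCD^{n-1}(1)$, and let $g\ge0$ be a Lipschitz function on a compact interval $I$, positive in the interior. Suppose that $g''+\kappa g\le0$ as a distribution, that $(g')^2+\kappa g^2=1$ almost everywhere, and that the outward derivative of $g$ is non-negative at each endpoint where $g>0$. Then $I\times_g\Sigma\in\RCD^n(\kappa)$.
\item \textup{(\cite{GKMS}, \cite{CM})} The quotient of a compact $\RCD(K,n)$ space by a finite group of measure preserving isometries, with the image measure, is an $\RCD(K,n)$ space.
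\item \textup{(\cite{Gi})} An $\RCD(0,n)$ space containing a line splits isometrically along that line.
\item \textup{(\cite{LPQ}, Theorem 1.3)} A map as in Corollary \ref{cor.glue} preserves the length of every rectifiable curve.
\end{enumerate}
\end{lem}

In (1), the Euclidean cone over $\Sigma$ is the tangent cone at $p$, and this is why $\Sigma$ is non-collapsed (\cite{KM}, Lemma 4.1). In (2), the measure used in \cite{Ke2} is $g^{n-1}dt\otimes\cH^{n-1}$. It equals $\cH^n$, as one sees by taking products of short intervals with the charts of Lemma \ref{l.known}(3) on $\Sigma$. For $n=2$, the spaces to which we apply (2) are Alexandrov surfaces.

Let $X$ be as in Theorem B. By Lemma \ref{l.known}(1), the volume ratio at $p$ is constant on $(0,R]$. The space $Z=\bar C^R_\kappa(\Sigma)$ is the completion of the open cone in its length metric. So the map in Lemma \ref{l.known2}(1) extends to a $1$-Lipschitz surjection
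$$f:Z\to X,\qquad|p\,f(t,\xi)|=t,\qquad\vol Z=\vol X.$$
It is injective on $\{t<R\}$. Put $L_p=\{x:|px|=R\}=f(\{R\}\times\Sigma)$.

Let $\gamma$ be a unit speed geodesic contained in $B_R(p)$, and let $u(t)=|p\gamma(t)|$. Locally $\gamma$ is a geodesic of the $\kappa$-cone. Such a geodesic develops into $S^2_\kappa$ with the same distances to the vertex (cf.\ \cite{BBI}, \S3.6). Hence
\begin{equation}\label{e.ode}
h''+\kappa h=1,\qquad\text{where }h(t)=\int_0^{u(t)}\snk .
\end{equation}

\begin{lem}\label{l.radius}
If $\kappa>0$, then $R\le\frac\pi{2\sqrt\kappa}$.
\end{lem}

\begin{proof}
Let $\kappa=1$ and suppose that $\frac\pi2<R<\pi$. If $L_p=\{q\}$, then $B_\eta(q)$ contains $\{x:|px|>R-\eta\}$. This gives $\theta(p)(v_1(R)-v_1(R-\eta))\le v_1(\eta)$, which fails for small $\eta$ since $n\ge2$. So there are points $x\ne y$ in $L_p$.

Let $\gamma$ be a unit speed geodesic from $x$ to a point $y'$. Its length is at most $\diam X\le\pi$. Let $(a,b)$ be a maximal open interval on which $u<R$. Then $u(a)=R$, and \eqref{e.ode} gives
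$$\cos u(a+t)=\cos R\cos t+\beta\sin t,\qquad0\le t\le b-a,$$
with $\beta\ge0$. Since $\cos R<0$,
$$\cos u(b)\ge\cos R\cos(b-a)>\cos R.$$
Thus $\gamma(b)\notin L_p$, which forces $\gamma(b)=y'$. The same inequality shows that $b-a\to0$ as $y'\to y$. So for all $y'$ near $y$, the midpoint of $\gamma$ lies in the null set $L_p$. This contradicts Lemma \ref{l.known}(5).
\end{proof}

Now $Z\in\RCD^n(\kappa)$ by Lemma \ref{l.known2}(2), and $X=Z/f$ by Corollary \ref{cor.glue}. Since the total volumes agree, $f$ preserves the volume of every compact set. If $z_1,\dots,z_m$ are distinct preimages of $x$, comparing small balls gives $\sum\theta(z_i)\le\theta(x)\le1$. By Lemma \ref{l.known}(1), $\theta$ has a positive lower bound on $Z$. Therefore the fibers of $f$ are finite.

Suppose that $f^{-1}(x)=\{z_1,\dots,z_m\}$ with $m\ge2$, so that $x\in L_p$. Choose disjoint closed neighborhoods $U_i$ of the points $z_i$, and $0<r<R/10$ with $f^{-1}(B_{4r}(x))\subseteq\bigcup U_i$. The sets $f(U_i)$ are closed and meet each other only in $L_p$. We can thus define a continuous function on $B_{4r}(x)$ by
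$$s(w)=\begin{cases}R-|pw|,&w\in f(U_1),\\ |pw|-R,&w\in f(U_2)\cup\dots\cup f(U_m).\end{cases}$$
This function is $1$-Lipschitz on $B_{2r}(x)$. Indeed, $|s|$ is $1$-Lipschitz, and a geodesic between points of $B_{2r}(x)$ with opposite signs stays in $B_{4r}(x)$ and contains a zero of $s$.

Suppose that $y\in B_{2r}(x)$ has preimages in $U_1$ and in $U_i$, $i\ne1$. The images of short radial segments ending at these preimages form a $1$-Lipschitz curve $c$ with
\begin{equation}\label{e.line}
c(0)=y,\qquad s(c(t))=t\quad\text{for small }|t|.
\end{equation}
Since $s$ is $1$-Lipschitz, $c$ is a unit speed geodesic.

\begin{lem}\label{l.two}
Every fiber of $f$ has at most two points.
\end{lem}

\begin{proof}
If $m\ge3$, apply \eqref{e.line} at $y=x$ with $i=2$ and with $i=3$. The two geodesics agree for $t\ge0$ and differ for $t<0$. This contradicts Lemma \ref{l.known}(6).
\end{proof}

Hence there is an involution $\phi$ of $\Sigma$ such that the fiber through $(R,\xi)$ is $\{(R,\xi),(R,\phi(\xi))\}$.

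\begin{lem}\label{l.cont}
The involution $\phi$ is continuous.
\end{lem}

\begin{proof}
Let $\xi_j\to\xi$. By the continuity of $f$, each limit point of $\phi(\xi_j)$ is $\xi$ or $\phi(\xi)$. So we may assume $\phi(\xi)\ne\xi$, and use the notation above with $z_1=(R,\xi)$ and $z_2=(R,\phi(\xi))$. It is enough to show that every $x'\in L_p$ close to $x$ lies in $f(U_2)$, for then $(R,\phi(\xi_j))\in U_2$ for large $j$.

Suppose that $x'\in L_p\setminus f(U_2)$ and $|xx'|<r/2$. Let $y$ be a point of $f(U_2)$ nearest to $x'$, and put $l=|x'y|\le|xx'|$. Then $B_l(x')\subseteq f(U_1)$, so $s\ge0$ on this ball. Moreover $y\in f(U_1)\cap f(U_2)\subseteq L_p$, and a geodesic $c$ as in \eqref{e.line} passes through $y$.

Let $\gamma:[0,l]\to X$ be a unit speed geodesic from $y$ to $x'$. On each maximal interval $(a,b)$ where $u<R$, the function $h$ in \eqref{e.ode} satisfies $h(a)=h(b)$ and $|h''|\le C(\kappa,R)$. Therefore $\snk(u)|u'|=|h'|\le C(\kappa,R)\,l$ there. Since $u\ge R/2$, we obtain $|u'|\le\frac12$ once $|xx'|$ is small in terms of $\kappa$ and $R$. Consequently
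$$s(\gamma(t))\le t/2\qquad\text{for }0\le t\le l.$$

Now rescale at $y$ by $r_j^{-1}$, where $r_j\to0$. Along a subsequence we obtain an $\RCD(0,n)$ tangent cone $Y$. The functions $s/r_j$ converge to a $1$-Lipschitz function $s_\infty$, and $c$ converges to a line $c_\infty$ with $s_\infty(c_\infty(t))=t$. By the splitting theorem, $Y=\R\times Y'$ with $c_\infty(t)=(t,y_0)$. For all $t,T\in\R$ and $y'\in Y'$,
$$|s_\infty(t,y')-T|\le\sqrt{(T-t)^2+|y'y_0|^2}.$$
Letting $T\to\pm\infty$ shows that $s_\infty(t,y')=t$.

Let $w\in Y$ be a limit point of $\gamma(r_j)$. Then $s_\infty(w)\le\frac12$, so $s_\infty$ takes negative values in $B_1(w)$. On the other hand $B_{r_j}(\gamma(r_j))\subseteq B_l(x')$, so $s_\infty\ge0$ on $B_1(w)$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem B}]
We have seen that $X=Z/f$ is the stated quotient. It remains to prove that $\phi$ is an isometry. Let $\alpha$ be a geodesic of $\Sigma$. By Lemma \ref{l.cont}, $\phi\circ\alpha$ is a continuous curve. The curves $c_1=(R,\alpha)$ and $c_2=(R,\phi\circ\alpha)$ in $Z$ satisfy $f\circ c_1=f\circ c_2$.

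We check that $c_2$ is rectifiable. Since $X=Z/f$ and the fibers are finite, this is a local question. It follows from the pointwise form of Lemma \ref{l.known2}(5), also established in \cite{LPQ}, namely
\begin{equation}\label{e.pointwise}
\lim_{w\to z}\frac{|f(w)f(z)|}{|wz|}=1\qquad\text{for every }z\in Z.
\end{equation}
Indeed, by \eqref{e.pointwise} each parameter $t$ has a neighborhood on which
$$|c_2(t')c_2(t)|\le2|f(c_2(t'))f(c_2(t))|\le2|c_1(t')c_1(t)|.$$
By Cousin's lemma, each interval $[a,b]$ has a tagged partition subordinate to these neighborhoods. Summing over it gives $|c_2(a)c_2(b)|\le2\ell(c_1|_{[a,b]})$, so $c_2$ is rectifiable.

Lemma \ref{l.known2}(5) now yields
$$\snk(R)\,\ell(\phi\circ\alpha)=\ell(f\circ c_2)=\ell(f\circ c_1)=\snk(R)\,\ell(\alpha).$$
Thus $\phi$ is $1$-Lipschitz. Being its own inverse, it is an isometry.

For the converse we use the doubling construction of \cite{LR}. Let $\widehat Z=[0,2R]\times_g\Sigma$, where $g(t)=\snk(\min\{t,2R-t\})$. The restriction on $R$ gives $\snk'(R)\ge0$. Hence $\widehat Z$ and $Z=\bar C^R_\kappa(\Sigma)$ belong to $\RCD^n(\kappa)$, by Lemma \ref{l.known2}(2). The map $(t,\xi)\mapsto(2R-t,\phi(\xi))$ is an isometric involution of $\widehat Z$. Let $X$ be the quotient. Off the null slice $\{t=R\}$, the projection is a two-sheeted local isometry, so the image measure is $2\cH^n$. By Lemma \ref{l.known2}(3), $X\in\RCD^n(\kappa)$.

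The natural map $Z\to X$ is a $1$-Lipschitz surjection between spaces of equal volume, and it identifies exactly the pairs $(R,\xi)$, $(R,\phi(\xi))$. By Corollary \ref{cor.glue}, $X$ is the stated quotient. At the vertex $p$ we have $X=\bar B_R(p)$, and the volume ratio is constant on $(0,R]$. Therefore $\vol X=\theta(p)v_\kappa(R)$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor.GP}}]
By Gromov's compactness theorem and volume convergence (\cite{CC2}, \cite{DG2}), a subsequence converges to a space $X=\bar B_R(p)\in\RCD^n(\kappa)$ with $\vol X=v_\kappa(R)$. This forces $\theta(p)=1$, so Theorem B applies and $p$ is regular. The Euclidean cone over $\Sigma$ is then $\R^n$, that is, $\Sigma=S^{n-1}_1$.
\end{proof}

\end{document}
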